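\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\rH}{\widetilde H}

\title{Scissors congruence of spherical fundamental domains and tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether equal multiples can be cancelled in spherical scissors
congruence. This is known to be possible in dimensions up to four. We prove two
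results that hold in every dimension. First, the fundamental domains of two finite
isometry groups of the same order are scissors congruent. The proof is a signed
decomposition into lunes. Second, if $k$ copies of one polytope can be rearranged
into $k$ copies of another by motions from a group with no nonabelian free
subgroup, then the two polytopes are scissors congruent. It follows that a polytope
which tiles the sphere by motions from such a group is scissors congruent to a
lune, and so is the simplex spanned by the simple roots of a finite reflection
group.
\end{abstract}
\maketitle

\section{Introduction}

The spherical version of Hilbert's third problem has been studied for its ties to
the homology of Lie groups and to algebraic $K$-theory (see \cite{Sah},
\cite{DupontBook}, \cite{Neumann}, \cite{CZ}, \cite{Malkiewich}). One of its basic
questions is whether equal multiples can be cancelled. In Euclidean space they can,
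since dilations make the scissors congruence group a real vector space \cite{Sah}.
The sphere has no dilations, and the question is not obvious even for two polytopes
that tile it with the same number of copies.

We represent spherical polytopes by their cones. A \emph{region} in a Euclidean
space $V$ of dimension $d=n+1$ is a finite union of full-dimensional polyhedral
cones with apex at the origin. It meets the unit sphere $S(V)=S^n$ in a polytope,
not necessarily convex. We write $\one_X$ for the indicator function of a region
$X$, and $\Omega(X)$ for the fraction of the sphere that it covers. All identities
between functions on $V$ are understood to hold outside finitely many hyperplanes.

\begin{definition}\label{def:sc}
Let $X,Y\subseteq V$ be regions, let $\Gamma\subseteq O(V)$ be a subgroup, and let
$k\geq1$ be an integer. We write $kX\sim_\Gamma kY$ if there are regions
$A_1,\dots,A_m$ and motions $g_1,\dots,g_m\in\Gamma$ with
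\[
\sum_i\one_{A_i}=k\one_X\qquad\text{and}\qquad\sum_i\one_{g_iA_i}=k\one_Y .
\]
When $k=1$ and $\Gamma=O(V)$, we call $X$ and $Y$ \emph{scissors congruent} and
write $X\sim Y$.
\end{definition}

The \emph{cancellation problem} asks whether $kX\sim_{O(V)}kY$ implies $X\sim Y$.
Its most natural instances come from finite groups. A \emph{fundamental domain} of
a finite group $G\subseteq O(V)$ is a region $D$ with $\sum_{g\in G}\one_{gD}=1$.
The Dirichlet cone of a vector with trivial stabilizer is an example. For $d\geq2$
and $0<t\leq1$, the \emph{lune} $\Lambda_d(t)$ is the product of $\R^{d-2}$ with a
planar sector of angle $2\pi t$. Thus $\Lambda_d(1/N)$ is a fundamental domain of a
cyclic group of order $N$.

\begin{question}\label{q:main}
Let $G_1,G_2\subseteq O(n+1)$ be finite groups of the same order. Are their
fundamental domains scissors congruent? In other words, does the volume of the
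orbifold $S^n/G$ determine its scissors congruence class?
\end{question}

\begin{example}
The reflection groups of types $E_6$ and $A_4\times I_2(216)$ both act on $S^5$ and
have order $51840$. So $51840$ copies of either chamber make up the sphere, as do
$51840$ copies of $\Lambda_6(1/51840)$. No additive invariant with values in a
torsion-free group can tell these three polytopes apart. This observation alone does
not give a dissection of one into another.
\end{example}

Both questions can be stated in terms of signed decompositions.

\begin{definition}
Let $\cF(V)$ be the group of integer combinations of indicator functions of
regions. It is closed under pointwise products, and $O(V)$ acts on it. For
$\Gamma\subseteq O(V)$, put
\[
\cP(V,\Gamma)=\cF(V)\big/\langle g\varphi-\varphi\mid g\in\Gamma,\
\varphi\in\cF(V)\rangle .
\]
The \emph{scissors congruence group} of $S^{d-1}$ is $\cP_d=\cP(V,O(V))$. We denote
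classes in $\cP_d$ by $[\varphi]$, and we abbreviate $[\one_X]$ to $[X]$.
\end{definition}

\begin{theorem}[{Zylev \cite{Zylev}; see \cite[Chapter 1]{Sah}}]\label{thm:zylev}
Two regions $X,Y\subseteq V$ are scissors congruent if and only if $[X]=[Y]$ in
$\cP_d$.
\end{theorem}

So the cancellation problem is the question of torsion in $\cP_d$; see \cite{Sah}
and \cite{DupontBook}. For $n\leq2$, volume is a complete invariant. For $n=3$, the
group is uniquely divisible by work of B\"okstedt, Brun, Dupont, Parry, Sah and
Suslin, collected in \cite[Theorem 1.6]{Neumann}. The case $n=4$ follows, because
the join with a point gives an isomorphism $\cP_{2m}\cong\cP_{2m+1}$ \cite{Sah}.
The earlier work closest to Question~\ref{q:main} is that of Dupont and Sah on
$S^3$ \cite{DS,DupontBook}. The three-dimensional theory rests on the Bloch group
and on $K_3$ of the complex numbers. We know of no published answer to
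Question~\ref{q:main} for $n\geq5$. For the corresponding problem about Euclidean
tiles, see Lagarias and Moews \cite{LM}.

In this paper, we answer Question~\ref{q:main} affirmatively in every dimension,
and we prove the cancellation law for every group of motions that has no nonabelian
free subgroup. We do not settle the cancellation problem for unrestricted motions.

In Section 2, we treat finite groups. Theorem~\ref{thm:finite} and
Corollary~\ref{cor:finite} show that every fundamental domain is scissors congruent
to a lune. The argument is an elementary induction on the dimension. In Section 3,
we use a second, topological method. Theorem~\ref{thm:torsionfree} shows that
$\cP(V,K)$ is torsion-free for every closed group $K$ whose identity component is a
torus, and Corollary~\ref{cor:cancel} deduces the cancellation law.
Question~\ref{q:main} is not a special case of that corollary, since two finite
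groups can generate a group with nonabelian free subgroups. In Section 4, we apply
these results to tiles that need not be fundamental domains
(Theorem~\ref{thm:tiles}) and to root cones (Theorem~\ref{thm:roots}).

\section{Fundamental domains of finite groups}

\subsection{Lunes and quotients}
We use Sah's ring structure on $\cP=\bigoplus_{d\geq0}\cP_d$ \cite{Sah}, given by
the orthogonal product $[X][Y]=[X\times Y]$. This ring is commutative, and $\Omega$
induces a homomorphism $\cP_d\to\R$ for each $d$. We have $\cP_0=\Z$ and
$\cP_1=\Z h$, where $h$ is the class of a half-line.

Let $d\geq2$. Lunes are additive in their angle, so there is a unique homomorphism
$\lambda_d\colon\R\to\cP_d$ with $\lambda_d(t)=[\Lambda_d(t)]$ for $0<t\leq1$. It
satisfies $\Omega(\lambda_d(t))=t$, and $\lambda_2$ is an isomorphism.

\begin{definition}
Put $\cL_0=\cP_0$, $\cL_1=\cP_1$, and $\cL_d=\lambda_d(\Q)$ for $d\geq2$. Let
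$\cL=\bigoplus_d\cL_d$.
\end{definition}

By Theorem~\ref{thm:zylev}, for a nonempty region $X$ in dimension $d\geq2$,
\begin{equation}\label{eq:lune}
[X]\in\cL\quad\Longrightarrow\quad X\sim\Lambda_d(\Omega(X)).
\end{equation}

\begin{lemma}\label{lem:ring}
The subgroup $\cL$ is a subring of $\cP$.
\end{lemma}

\begin{proof}
Let $x\in\cL_a$. There are integers $q>0$ and $r$ with $qx=r[\R^a]$. For $b\geq2$
and $t\in\Q$,
\[
x\,\lambda_b(t)=qx\,\lambda_b(t/q)=r[\R^a]\,\lambda_b(t/q)=\lambda_{a+b}(rt/q).
\]
The only product that remains to be checked is $h^2=\lambda_2(1/4)$.
\end{proof}

Let $G\subseteq O(V)$ be finite, with fundamental domain $D$. For a $G$-invariant
region $Y$, put $[Y/G]=[\one_Y\one_D]$. In particular, $[V/G]=[D]$.

\begin{lemma}\label{lem:fold}
If $\varphi\in\cF(V)$ satisfies $\sum_{g\in G}g\varphi=k\one_Y$ with $k\in\Z$, then
$[\varphi]=k[Y/G]$. Consequently, $[Y/G]$ does not depend on $D$, and for every
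subgroup $H\subseteq G$,
\begin{equation}\label{eq:index}
[Y/H]=(G:H)\,[Y/G].
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
[\varphi]=\sum_{g\in G}[\varphi\,\one_{gD}]
=\sum_{g\in G}[(g^{-1}\varphi)\,\one_D]=k[\one_Y\one_D].
\]
If $D'$ is any fundamental domain of $H$, then $\varphi=\one_Y\one_{D'}$ satisfies
the hypothesis with $k=(G:H)$. This gives \eqref{eq:index}, and for $H=G$ it gives
the independence of $D$.
\end{proof}

\subsection{Decomposition of cyclic powers}
Fix a prime $p$ and a Euclidean space $W\neq0$. The cyclic group $C_p$ acts on
$W^p$ by shifting the factors. For a region $X\subseteq W$, put
\[
c(X)=[X^p/C_p].
\]
Equation \eqref{eq:index} gives $p\,c(X)=[X]^p$, which determines $c(X)$ only up to
$p$-torsion. We remove this ambiguity by the necklace count that is familiar from
the proof of Fermat's little theorem.

\begin{lemma}\label{lem:cyclic}
Let $X,X'\subseteq W$ be regions.
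\begin{enumerate}[\rm(a)]
\item If $X\sim X'$, then $c(X)=c(X')$.
\item If $X$ is a union of $p$ regions that have disjoint interiors and are
congruent to $Y$, then $c(X)=p^{p-1}[Y]^p$.
\item If $\dim W\geq2$ and $[X]\in\cL$, then $c(X)\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a fundamental domain of $C_p$. For $g\in O(W)$, the motion $(g,\dots,g)$
commutes with $C_p$, so it carries $E$ to another fundamental domain. Hence
$c(gX)=c(X)$.

Suppose that $\one_X=\one_{X_1}+\dots+\one_{X_m}$. Since $p$ is prime, $C_p$ acts
freely on the nonconstant words in $\{1,\dots,m\}^p$. Let $R$ contain one word from
each of these orbits. The $C_p$-translates of the function
\[
\sum_{i=1}^m\one_{X_i^p}\one_E+
\sum_{\omega\in R}\one_{X_{\omega_1}\times\dots\times X_{\omega_p}}
\]
add up to $\one_{X^p}$. By Lemma~\ref{lem:fold},
\begin{equation}\label{eq:necklace}
c(X)=\sum_{i=1}^m c(X_i)+\sum_{\omega\in R}[X_{\omega_1}]\cdots[X_{\omega_p}].
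\end{equation}
The right-hand side depends only on the congruence classes of the $X_i$. This
proves (a).

In (b) we have $m=p$ and $|R|=p^{p-1}-1$. The first sum in \eqref{eq:necklace} is
$p\,c(Y)=[Y]^p$, and the second is $(p^{p-1}-1)[Y]^p$.

For (c), by \eqref{eq:lune} and (a) we may assume that $X$ is a lune
$\Lambda_w(t)$, where $w=\dim W$ and $t\in\Q$. Cutting it into $p$ equal lunes
gives $c(X)=p^{p-1}\lambda_w(t/p)^p$, which lies in $\cL$ by
Lemma~\ref{lem:ring}.
\end{proof}

\subsection{Signed decomposition into lunes}
We need the following classical fact about real representations of $p$-groups. We
include a proof because the orthogonality matters.

\begin{lemma}\label{lem:wreath}
Let $G\subseteq O(V)$ be a finite $p$-group that acts irreducibly, with
$\dim V\geq3$. Then there are an isometry $V\cong W^p$ with $\dim W\geq2$ and a
finite group $H\subseteq O(W)$ such that $G\subseteq H^p\rtimes C_p$.
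\end{lemma}

\begin{proof}
We first write $V$ as an orthogonal sum of at least two nonzero subspaces that $G$
permutes. Suppose that $G$ has a noncyclic normal abelian subgroup $A$. The image
of $A$ in any irreducible real representation is cyclic, whereas $A$ acts
faithfully on $V$. So $V$ has at least two $A$-isotypic components, and we take
these.

Otherwise, $G$ is cyclic, dihedral, semidihedral or generalized quaternion
\cite[Theorem 5.4.10]{Gorenstein}, so it has a cyclic subgroup $A$ of index at most
two. Let $U$ be an irreducible $A$-subspace. Since $\dim U\leq2$, we have $A\neq G$
and $V=U\oplus gU$ for $g\notin A$. Consider the inner product that agrees with the
given one on $U$ and on $gU$ and makes these subspaces orthogonal. It is
$G$-invariant. An irreducible real representation has only one invariant inner
product up to scale, so $U\perp gU$.

In both cases, $G$ permutes the summands transitively. The stabilizer of a summand
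$U$ lies in a normal subgroup $G_0$ of index $p$. Let $W$ be the sum of the
$G_0$-translates of $U$, let $H$ be the image of $G_0$ in $O(W)$, and choose
$g\in G\setminus G_0$. Then $(w_0,\dots,w_{p-1})\mapsto\sum_i g^iw_i$ is an
isometry $W^p\to V$. An element $x\in G_0$ acts on the $i$-th factor by
$g^{-i}xg^i\in G_0$, and $g$ acts by
\[
(w_0,\dots,w_{p-1})\mapsto(g^pw_{p-1},w_0,\dots,w_{p-2}),\qquad g^p\in G_0 .
\]
Thus $G\subseteq H^p\rtimes C_p$. If $\dim W=1$, then $p=\dim V\geq3$ and the
$p$-group $H$ is trivial. Then $G$ fixes the diagonal, contrary to irreducibility.
\end{proof}

\begin{theorem}\label{thm:finite}
For every finite group $G\subseteq O(V)$, the class $[V/G]$ lies in $\cL$.
\end{theorem}

\begin{proof}
We use induction on $d=\dim V$. For $d\leq1$ we have $\cL_d=\cP_d$. For $d=2$, the
map $\lambda_2$ is an isomorphism, so $[V/G]=\lambda_2(1/|G|)$.

Let $d\geq3$. We may assume that $G$ is nontrivial. Choose a Sylow subgroup $G_p$
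for each prime $p$ dividing $|G|$. The indices $(G:G_p)$ have greatest common
divisor one, so there are integers $a_p$ with $\sum_p a_p(G:G_p)=1$. By
\eqref{eq:index}, we obtain the signed decomposition
\[
[V/G]=\sum_p a_p\,[V/G_p].
\]
We may therefore assume that $G$ is a $p$-group. By \eqref{eq:index} again, it is
enough to find a finite group $G'\supseteq G$ with $[V/G']\in\cL$.

\textbf{Case 1}: $G$ acts reducibly. Write $V=V_1\oplus V_2$ with nonzero
orthogonal invariant summands. Let $H_i$ be the image of $G$ in $O(V_i)$, and put
$G'=H_1\times H_2$. A product of fundamental domains is a fundamental domain of
$G'$, so
\[
[V/G']=[V_1/H_1]\,[V_2/H_2].
\]
This lies in $\cL$ by the inductive hypothesis and Lemma~\ref{lem:ring}.

\textbf{Case 2}: $G$ acts irreducibly. Take $G'=H^p\rtimes C_p$ from
Lemma~\ref{lem:wreath}. Let $D\subseteq W$ and $E\subseteq W^p$ be fundamental
domains of $H$ and $C_p$. The $C_p$-translates of $\one_{D^p}\one_E$ add up to
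$\one_{D^p}$, and the $H^p$-translates of $\one_{D^p}$ add up to $1$. By
Lemma~\ref{lem:fold}, $[V/G']=c(D)$. The inductive hypothesis gives $[D]\in\cL$, so
$c(D)\in\cL$ by Lemma~\ref{lem:cyclic}(c).
\end{proof}

\begin{corollary}\label{cor:finite}
Let $n\geq1$. Every fundamental domain of a finite group $G\subseteq O(n+1)$ is
scissors congruent to the lune of angle $2\pi/|G|$. In particular, fundamental
domains of two finite subgroups of $O(n+1)$ are scissors congruent if and only if
the groups have the same order.
\end{corollary}

\begin{proof}
A fundamental domain $D$ has $\Omega(D)=1/|G|$. Apply Theorem~\ref{thm:finite} and
\eqref{eq:lune}.
\end{proof}

\section{Cancellation for groups without free subgroups}

Throughout this section, $\dim V=n+1\geq2$, $\ell$ is a prime, and
$K\subseteq O(V)$ is a closed subgroup whose identity component is a torus,
possibly trivial. We express the $\ell$-torsion of $\cP(V,K)$ through equivariant
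homology in degree $n+1$, and we then show that this homology can be computed from
free cells of dimension at most $n$.

For a Lie group $L$, we write $L^0$ for its identity component and $L^\delta$ for
$L$ with the discrete topology. We write $H^L_*(X;M)$ for the homology of the Borel
construction of an $L$-space $X$, and $\rH^L_*$ for homology relative to a fixed
base point. The coefficient module $M$ is $\Fl$, with either the trivial action or
the action by the determinant. \emph{Acyclic} means that the reduced homology with
coefficients in $\Fl$ vanishes.

\subsection{A space whose homology is the group of regions}
We will make use of the solvable case of Milnor's isomorphism conjecture.

\begin{theorem}[{Milnor \cite{Milnor}}]\label{thm:milnor}
If the identity component of a Lie group $L$ is solvable, then the homotopy fibre
of $BL^\delta\to BL$ is acyclic.
\end{theorem}

For an $L$-space $X$, the map between the two Borel constructions is a pullback of
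$BL^\delta\to BL$. Hence, for every closed subgroup $L\subseteq K$,
\begin{equation}\label{eq:milnor}
H_*^{L^\delta}(X;M)\xrightarrow{\ \cong\ }H_*^{L}(X;M).
\end{equation}

The next construction and Lemma~\ref{lem:homology} are known. They are a form of
Dupont's flag complex \cite{Dupont82} and of the polytopal Tits building of
Malkiewich \cite{Malkiewich}.

\begin{definition}
Let $\Sigma_q$ be the discrete set of chains
$\sigma=(W_0\subsetneq\dots\subsetneq W_q)$ of nonzero proper subspaces of $V$. Put
\[
E_q=\{(\sigma,v)\mid\sigma\in\Sigma_q,\ v\in S(W_0)\}.
\]
Deleting a member of $\sigma$ gives face maps $E_q\to E_{q-1}$. Let $Y$ be the
space obtained by gluing the products $E_q\times\Delta^q$ along these maps. Let $Z$
be the mapping cone of the projection $\pi\colon Y\to S(V)$ onto the coordinate
$v$, with the cone point as base point. The group $O(V)^\delta$ acts on $Z$.
\end{definition}

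\begin{lemma}\label{lem:homology}
We have $\rH_j(Z;\Z)=0$ for $j\neq n$, and $\rH_n(Z;\Z)\cong\cF(V)\otimes\det$ as
$O(V)$-modules.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be a finite set of hyperplanes with zero intersection. Let
$Y_{\mathcal A}\subseteq Y$ use only chains of intersections of members of
$\mathcal A$. This is the homotopy colimit of a finite arrangement of spheres, so
$\pi$ maps it by a homotopy equivalence onto their union $U_{\mathcal A}$. The
mapping cone is therefore equivalent to $S(V)/U_{\mathcal A}$, which is a wedge of
$n$-spheres, one for each chamber. Orient the chambers by an orientation of $S(V)$.
When $\mathcal A$ is enlarged, each chamber maps to the sum of the chambers that it
contains. Every compact subset of $Y$ lies in some $Y_{\mathcal A}$, so the lemma
follows by taking the direct limit.
\end{proof}

By the spectral sequence of the Borel construction, it follows that
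\begin{equation}\label{eq:shift}
H_j\bigl(K^\delta;\cF(V)/\ell\bigr)\cong
\rH_{n+j}^{K^\delta}(Z;\Fl\otimes\det).
\end{equation}

\begin{lemma}\label{lem:fixed}
For every nontrivial subgroup $H\subseteq O(V)$, the fixed set $Z^H$ is
contractible.
\end{lemma}

\begin{proof}
The space $Z^H$ is the mapping cone of $Y^H\to S(V^H)$. The space $Y^H$ is built
from the chains of $H$-invariant subspaces, with $v\in S(W_0\cap V^H)$. If $V^H=0$,
then $Z^H$ is the cone point.

Otherwise $V^H$ is a nonzero proper subspace, and the chain $(V^H)$ gives a section
$s\colon S(V^H)\to Y^H$ of $\pi$. On the poset of proper invariant subspaces $W$
with $W\cap V^H\neq0$, there are three comparable order-preserving maps,
\[
W\ \supseteq\ W\cap V^H\ \subseteq\ V^H .
\]
In the two associated prism homotopies, every subspace that occurs over a chain
$\sigma$ contains $W_0\cap V^H$, and hence contains $v$. So the homotopies lift to
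$Y^H$ with $v$ held fixed. They join the identity to $s\pi$. Thus
$Y^H\to S(V^H)$ is a homotopy equivalence.
\end{proof}

\subsection{The orbit topology}
We now change the topology so that the compact group $K$ acts continuously. Give
each $K$-orbit in $\Sigma_q$ its topology as a homogeneous space, and give
$\Sigma_q$ the topology of the disjoint union of its orbits. Then $E_q$ becomes
\[
\widehat E_q=\coprod_{\sigma\in\Sigma_q/K}K\times_{K_\sigma}S(W_0),
\]
where $K_\sigma$ is the stabilizer of $\sigma$. The face maps and $\pi$ remain
continuous. Let $\widehat Y$ and $\widehat Z$ be the resulting $K$-spaces. The
identity map $Z\to\widehat Z$ is continuous.

\begin{lemma}\label{lem:compare}
Let $H\subseteq K$ be a closed subgroup with normalizer $N$ in $K$, and let $L$ be
a group with $N^0\subseteq L\subseteq N$. Then
\[
\rH_*^{L^\delta}(Z^H;M)\cong\rH_*^{L}(\widehat Z^H;M).
\]
If $H$ is nontrivial, then $\widehat Z^H$ is acyclic.
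\end{lemma}

\begin{proof}
Each fixed set $(K/K_\sigma)^H$ consists of finitely many $N$-orbits
\cite[II.5.7]{Bredon}, and hence of finitely many $L$-orbits. These are closed, so
they are also open in the fixed set. Therefore
\[
\widehat E_q^H=\coprod_{\sigma\in\Sigma_q^H/L}L\times_{L_\sigma}S(W_0^H),
\]
and $E_q^H$ is given by the same formula with $L^\delta$ in place of $L$. The map
$H_*^{L^\delta}(E_q^H;M)\to H_*^L(\widehat E_q^H;M)$ is thus the direct sum of the
maps
\[
H_*^{L_\sigma^\delta}(S(W_0^H);M)\to H_*^{L_\sigma}(S(W_0^H);M).
\]
These are isomorphisms by \eqref{eq:milnor}. The finite filtration by $q$ then
gives an isomorphism for $Y^H\to\widehat Y^H$. Equation \eqref{eq:milnor} also
applies to $S(V^H)$, so the five lemma proves the first assertion.

Now let $H$ be nontrivial, and take $L=N^0$. By Lemma~\ref{lem:fixed},
$\rH_*^{L}(\widehat Z^H;\Fl)=0$. Since $L$ is connected, the lowest nonzero reduced
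homology group of $\widehat Z^H$, if there were one, would survive in the spectral
sequence of the Borel construction. So $\widehat Z^H$ is acyclic.
\end{proof}

The next lemma is a version for compact Lie groups of the standard argument that
removes an acyclic singular set; compare \cite[Chapter X]{Brown}. The
\emph{dimension} of an equivariant cell $K/H\times D^i$ is $i$.

\begin{lemma}\label{lem:free}
Let $X$ be a pointed $K$-CW complex with finitely many orbit types, whose cells
have dimension at most $n$. Suppose that $X^H$ is acyclic for every nontrivial
closed subgroup $H\subseteq K$. Then $\rH_j^K(X;M)=0$ for $j>n$.
\end{lemma}

\begin{proof}
We use induction on the number of nonfree orbit types away from the base point. If
there are none, then every other cell has the form $K\times D^i$. Such a cell
contributes to equivariant homology only in degree $i\leq n$.

Otherwise, let $H\neq1$ be maximal among the stabilizers of points other than the
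base point, and let $N$ be its normalizer. Every such point of $X^H$ has stabilizer
exactly $H$. So the subcomplex $A=K\cdot X^H$ is obtained from the bundle
$K\times_N X^H\to K/N$ by collapsing the section of base points. For any closed
subgroup $H'$, the fixed set $A^{H'}$ is obtained in the same way from the
restriction of this bundle to
\[
\{kN\mid H'\subseteq kHk^{-1}\}.
\]
The fibre $X^H$ is acyclic. By the Serre spectral sequence relative to the section,
$A^{H'}$ is acyclic for every $H'$, including the trivial group.

It follows that $\rH_*^K(A;M)=0$, so $\rH_*^K(X;M)\cong\rH_*^K(X/A;M)$. It also
follows that $(X/A)^{H'}=X^{H'}/A^{H'}$ is acyclic for $H'\neq1$. The complex $X/A$
has fewer nonfree orbit types away from the base point, and the inductive
hypothesis applies to it.
\end{proof}

\begin{theorem}\label{thm:torsionfree}
Let $K\subseteq O(V)$ be a closed subgroup whose identity component is a torus.
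Then $H_j(K^\delta;\cF(V)/\ell)=0$ for every $j\geq1$ and every prime $\ell$. In
particular, $\cP(V,K)$ is torsion-free.
\end{theorem}

\begin{proof}
A compact manifold with a smooth action of a compact Lie group is a finite
equivariant CW complex \cite{Illman}. Apply this to $K_\sigma$ acting on $S(W_0)$.
The corresponding part of $\widehat E_q\times\Delta^q$ is then a $K$-CW complex
with cells of dimension at most
\[
\dim W_0-1+q\ \leq\ \dim W_q-1\ \leq\ n-1 .
\]
The sphere $S(V)$ has cells of dimension at most $n$. By equivariant cellular
approximation \cite[Chapter II]{tomDieck}, $\widehat Z$ is $K$-homotopy equivalent
to a pointed $K$-CW complex with cells of dimension at most $n$. Apart from the
base point, its stabilizers occur in $S(V)$ or in the product of $S(V)$ with a
partial flag manifold. These are finitely many compact $K$-manifolds, so there are
finitely many orbit types.

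By Lemmas \ref{lem:compare} and \ref{lem:free},
$\rH^K_{n+j}(\widehat Z;\Fl\otimes\det)=0$ for $j\geq1$. Lemma~\ref{lem:compare}
with $H=1$ and $L=K$, together with \eqref{eq:shift}, now gives the first
assertion.

The group $\cF(V)$ is torsion-free, and $\cP(V,K)=H_0(K^\delta;\cF(V))$. So there
is an exact sequence
\[
H_1\bigl(K^\delta;\cF(V)/\ell\bigr)\longrightarrow\cP(V,K)
\xrightarrow{\ \ell\ }\cP(V,K).
\]
Its first term vanishes for every prime $\ell$.
\end{proof}

\begin{corollary}\label{cor:cancel}
Let $\Gamma\subseteq O(V)$ be a group with no nonabelian free subgroup, and let $K$
be its closure. Then $\cP(V,K)$ is torsion-free. If $kX\sim_\Gamma kY$ for some
$k\geq1$, then $X$ and $Y$ are scissors congruent.
\end{corollary}

\begin{proof}
By the Tits alternative \cite{Tits}, $\Gamma$ has a solvable subgroup of finite
index. So $K^0$ is compact, connected and solvable, and is therefore a torus.
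Theorem~\ref{thm:torsionfree} applies. The relation $kX\sim_\Gamma kY$ implies that
$k(\one_X-\one_Y)$ vanishes in $\cP(V,K)$. Hence $\one_X-\one_Y$ vanishes there,
and so $[X]=[Y]$. Apply Theorem~\ref{thm:zylev}.
\end{proof}

\begin{remark}
The hypothesis on $K$ enters the proof of Theorem~\ref{thm:torsionfree} only
through Theorem~\ref{thm:milnor}. Milnor's conjecture for all compact Lie groups
would therefore give the unrestricted cancellation law. The connection between that
conjecture and scissors congruence is due to Dupont and Sah; see
\cite{DupontBook}.
\end{remark}

\section{Tiles and root cones}

\subsection{Tiles}
We combine the two methods to treat tilings, possibly multiple, whose tiles need
not be permuted by a group.

\begin{theorem}\label{thm:tiles}
Let $d\geq2$. Suppose that $X\subseteq V$ is a region and that
$g_1,\dots,g_N\in O(V)$ satisfy $\sum_i\one_{g_iX}=k$ for an integer $k\geq1$. If
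the group generated by the $g_i$ has no nonabelian free subgroup, then
$X\sim\Lambda_d(k/N)$.
\end{theorem}

\begin{proof}
We have $\Omega(X)=k/N$, so by \eqref{eq:lune} it suffices to show that
$[X]\in\cL$. Let $K$ be the closure of the group generated by the $g_i$.

Suppose that $K$ is finite. Summing the $K$-translates of the tiling identity gives
$N\sum_{g\in K}\one_{gX}=k|K|$. So $\sum_{g\in K}\one_{gX}$ is a constant, which is
necessarily an integer $m$. By Lemma~\ref{lem:fold} and Theorem~\ref{thm:finite},
$[X]=m[V/K]\in\cL$.

Suppose that $K$ is infinite. Then it contains a circle, and hence a cyclic group
$C$ of order $N$. Let $D$ be a fundamental domain of $C$. In $\cP(V,K)$, both
$N\one_X$ and $Nk\one_D$ equal $k\one_V$. This group is torsion-free by
Corollary~\ref{cor:cancel}, so $[X]=k[D]$. This class lies in $\cL$ by
Theorem~\ref{thm:finite}.
\end{proof}

\subsection{Root cones}
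Let $G\subseteq O(V)$ be a finite reflection group with $V^G=0$, simple roots
$\alpha_1,\dots,\alpha_d$ and degrees $m_1,\dots,m_d$. Its \emph{root cone} $R_G$
is the cone generated by the simple roots. De Concini and Procesi \cite{DP} proved,
for Weyl groups, that
\begin{equation}\label{eq:dp}
\Omega(R_G)=\prod_{i=1}^d\Bigl(1-\frac1{m_i}\Bigr),
\end{equation}
and Denham \cite{Denham} gave a proof for all finite reflection groups. This number
is usually not the reciprocal of an integer, and then $R_G$ cannot tile the sphere.
We show that its rationality nevertheless comes from a dissection. As in
\cite{Denham}, we group normal cones according to the flats of the reflection
arrangement.

\begin{theorem}\label{thm:roots}
For $d\geq2$, the root cone $R_G$ is scissors congruent to the lune of angle
$2\pi\prod_{i=1}^d(1-1/m_i)$.
\end{theorem}

\begin{proof}
By \eqref{eq:lune} and \eqref{eq:dp}, it suffices to show that $[R_G]\in\cL$. We
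use induction on $d$, the cases $d\leq1$ being trivial.

Let $C$ be the chamber on which all the $\alpha_i$ are nonnegative. For
$J\subseteq\{1,\dots,d\}$, let $U_J=\bigcap_{j\in J}\alpha_j^\perp$ and
$F_J=C\cap U_J$. Let $R_J\subseteq U_J^\perp$ be the cone generated by the
$\alpha_j$ with $j\in J$. It is the root cone of the pointwise stabilizer of $U_J$.
The nearest point map onto $C$ cuts $V$ into the orthogonal products
$F_J\times(-R_J)$, so
\begin{equation}\label{eq:normal}
[V]=[R_G]+\sum_{|J|<d}[F_J]\,[R_J].
\end{equation}

Fix a nonzero flat $U$ of the reflection arrangement, and consider the sets $J$ for
which $U_J$ lies in the $G$-orbit of $U$. Their cones $R_J$ are congruent, and
their common class lies in $\cL$ by the inductive hypothesis. Let
$G_U\subseteq O(U)$ be the group induced by the setwise stabilizer of $U$. The
faces of the Coxeter fan that span $U$ subdivide $U$. Each is a $G$-translate of
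exactly one $F_J$, and an element of $G$ that preserves such a face fixes it
pointwise \cite[Sections 1.12 and 1.15]{Humphreys}. An element that carries one of
these faces to another preserves $U$. So $G_U$ permutes them freely, with one orbit
for each $J$ under consideration. The sum of the corresponding classes $[F_J]$ is
therefore $[U/G_U]$.

The group $G_U$ need not be generated by reflections, but Theorem~\ref{thm:finite}
applies to it and gives $[U/G_U]\in\cL$. By Lemma~\ref{lem:ring}, the sum in
\eqref{eq:normal} lies in $\cL$. Since $[V]\in\cL$, so does $[R_G]$.
\end{proof}

\end{document}
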